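\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=purple,linkcolor=blue]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tGa}{\widetilde{\Gamma}}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\widetilde{\Lambda}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\calL}{\mathcal{L}}
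\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Og}{Og}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[The Prym variety of a harmonic morphism of metric graphs]{The Prym variety of a harmonic morphism of metric graphs: volume formulas and an obstruction in degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the volume of the tropical Prym variety of a harmonic morphism of metric graphs of any degree, with arbitrary dilation. The formula of Ghosh and Zakharov for double covers, a weighted sum over ogods, extends to all morphisms of degree at most four, to all solvable morphisms, and, for a power of the volume, to all Galois covers. We give a necessary and sufficient condition on the monodromy group for such formulas to exist, and show that it fails for the symmetric and alternating groups in every degree $n\geq 5$.
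\end{abstract}

\maketitle

\section{Introduction}

In tropical geometry, the role of an algebraic curve is played by a metric graph $\Ga$, and the role of its Jacobian by a real torus $\Jac(\Ga)$ of dimension $g(\Ga)=b_1(\Ga)$. Finite maps of curves correspond to \emph{harmonic morphisms} $\pi:\tGa\to\Ga$. These include the topological coverings, which are called \emph{free}, but in general several sheets may come together over a vertex or along an edge. This phenomenon is known as \emph{dilation}.

The \emph{tropical Prym variety} $\Prym(\tGa/\Ga)$ is the identity component of the kernel of the norm map $\Jac(\tGa)\to\Jac(\Ga)$. It was introduced for double covers by Jensen and Len~\cite{JL} and studied further by Len and Ulirsch~\cite{LU}. The definition makes sense in every degree, and gives a torus of dimension $h=g(\tGa)-g(\Ga)$. This paper is about its volume.

\subsection*{The volume formulas}
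An, Baker, Kuperberg and Shokrieh~\cite{ABKS} expressed $\Vol^2(\Jac(\Ga))$ as a sum over spanning trees. Len and Zakharov~\cite{LZ} found the analogue for the Prym variety of a free double cover; the version for finite graphs goes back to~\cite{Zas} and~\cite{RT}. For a dilated double cover whose dilation subgraph has $b_0$ components, Ghosh and Zakharov~\cite{GZ} proved that
\begin{equation}\label{eq:GZ}
\Vol^2(\Prym(\tGa/\Ga))=2^{1-b_0}\sum_{F}4^{r(F)-1}\prod_{e\in F}\ell(e).
\end{equation}
Here $F$ runs over the \emph{ogods}: the sets of $h$ undilated edges such that all $r(F)$ components of $\Ga\setminus F$ have connected preimage.

The closest result in higher degree is due to Vetluzhskikh and Zakharov~\cite{VZ}. For a Galois cover with abelian group and no dilated edges, they write the ratio of the spanning tree polynomials of $\tGa$ and $\Ga$ as a product of sums similar to~\eqref{eq:GZ}. Mohajer~\cite{Moh} computed the Prym volume of a free cyclic triple cover. For non-abelian covers the ratio has determinantal expressions; see \cite{CK,Che} for free covers and \cite{Miz} for Galois covers without dilated edges. The last paper derives Brauer--Kuroda relations from them, and positivity of the coefficients for covering digraphs is the subject of~\cite{JNWX}.

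\subsection*{Our results}
We determine how far Equation~\eqref{eq:GZ} extends. The key step is to take the ogods not on $\Ga$, but on an auxiliary cover $Y\to\Ga$ that plays the role of a resolvent in the theory of equations. The graph $Y$ is \emph{twisted}: it has a dilation subgraph and a holonomy $\psi$ with values in the unit circle. The weight $w(F)$ of an ogod is the product of $|1-\psi(\gamma)|^2$ over the undilated cycles $\gamma$ of $Y\setminus F$ (see Definition~\ref{def:ogod}).

The constants in the formula are as follows. We let $c_*$ and $c^*$ be the orders of the torsion subgroups of the cokernels of $\pi_*$ and $\pi^*$ on integral first homology; they are described in Lemma~\ref{lem:c}. We let $\mu$ be the product of the local degrees of the vertices divided by the product of those of the edges, where for $Y$ the dilation subgraph is left out.

\begin{theorem}[Theorems~\ref{thm:main} and~\ref{thm:five}]\label{thm:intro}
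Let $\pi:\tGa\to\Ga$ be a harmonic morphism of degree $n\geq2$. Suppose that $\pi$ is solvable (which is automatic if $n\leq 4$) and $k=1$, or that $\pi$ is Galois and $k=n$. Then there is an explicit twisted graph $Y$, of degree $k(n-1)$ over $\Ga$, such that
\begin{equation}\label{eq:main}
\Vol^{2k}(\Prym(\tGa/\Ga))=\left(\frac{c^*\mu(\tGa)}{n\,c_*}\right)^{k}\frac{1}{\mu(Y)}\sum_{F}w(F)\prod_{y\in F}\ell(y),
\end{equation}
where $F$ runs over the ogods of $Y$.

On the other hand, for every $n\geq5$ there is a free cover of degree $n$ for which no power of the volume is a sum over the ogods of any twisted graph. This remains true if we allow arbitrary positive weights, and let the edge lengths of the twisted graph be arbitrary nonzero linear forms in those of $\Ga$ with nonnegative coefficients.
\end{theorem}

In degrees three and four the resolvent is canonical, and the formula is as simple as~\eqref{eq:GZ} (see Theorem~\ref{thm:34}). For instance, every triple cover that is not free and cyclic satisfies
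\[
\Vol^2(\Prym(\tGa/\Ga))=\sum_F3^{r(F)-1}\prod_{y\in F}\ell(y),
\]
where $F$ runs over the ogods of the discriminant double cover $Y\to\Ga$.

Both halves of Theorem~\ref{thm:intro} are instances of one criterion (Theorem~\ref{thm:criterion}). The morphisms with a given monodromy group all have ogod formulas if and only if some multiple of the reduced permutation representation of the group is monomial. Outside this range, the volume is given by a sum with weights that are no longer products over cycles.

\begin{theorem}\label{thm:general}
Let $\pi:\tGa\to\Ga$ be any harmonic morphism of degree $n$, and let $g=g(\Ga)$. Then
\[
\Vol^2(\Prym(\tGa/\Ga))=\frac{c^*}{n^g\,c_*}\sum_{\Delta}\det\big(\pi_*:H_1(\Delta,\ZZ)\to H_1(\Ga,\ZZ)\big)^2\prod_{\te\notin\Delta}\ell(\te),
\]
where $\Delta$ runs over the connected spanning subgraphs of $\tGa$ of genus $g$.
\end{theorem}

As in~\cite{GZ}, the proof of Equation~\eqref{eq:main} combines a polynomial identity with a comparison of three volumes. The identity uses the behavior of twisted Laplacians under induction, as in \cite{CK,Miz}. It also uses the character decompositions by which Aramata and Brauer~\cite{Ara,Bra} and Uchida and van der Waall~\cite{Uch,vdW} proved divisibility of Dedekind zeta functions. Theorem~\ref{thm:general} is a Cauchy--Binet expansion with homological weights in the tradition of Kalai~\cite{Kal}; see \cite{KL,LLY} for related sums over subgraphs. The obstruction is proved by recovering a monomial representation from the set of monomials that occur in an ogod formula.

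We leave two questions open. We do not know whether $k=1$ is possible for every non-solvable Galois cover, and we do not list all the permutation groups that satisfy the criterion.

\section{Setup and notation}

This section fixes our conventions for harmonic morphisms and their monodromy, and for the volume of the Prym variety.

\subsection{Metric graphs and harmonic morphisms}
Each metric graph comes with a finite oriented model, possibly with loops and multiple edges, with source and target maps $s,t$. A \emph{cell} is a vertex or an edge. The graphs $\Ga$ and $\tGa$ are always connected, while auxiliary graphs need not be. Removing edges from a graph does not remove any vertices.

A \emph{harmonic morphism} $\pi:\tGa\to\Ga$ of degree $n$ is a morphism of oriented graphs with a positive integer \emph{local degree} $d(\tu)$ on each cell of $\tGa$. The formal sums $\pi^*(u)=\sum_{\pi(\tu)=u}d(\tu)\,\tu$ are required to have degree $n$ and to satisfy
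\[
s(\pi^*(e))=\pi^*(s(e)),\qquad t(\pi^*(e))=\pi^*(t(e))
\]
for all $e\in E(\Ga)$. This is the usual balancing condition. The lengths are related by $\ell(\te)=\ell(\pi(\te))/d(\te)$, and we treat the lengths $\ell(e)$ of $\Ga$ as independent variables. The morphism is \emph{free} if all local degrees equal $1$. For $q\geq2$, the cells $u$ such that $\pi^*(u)$ is divisible by $q$ form a subgraph $\Ga_q\subset\Ga$.

\subsection{Monodromy}\label{sec:monodromy}
Let a finite group $G$ act on an oriented graph $X$, with arbitrary stabilizers and with $X/G=\Ga$. For a subgroup $A\leq G$, the map $X/A\to\Ga$ is harmonic of degree $[G:A]$ if we define the pullback of the cell $Gx$ to be $\sum_{A\sigma\in A\backslash G}A\sigma x$. The local degrees are
\begin{equation}\label{eq:localdegree}
d(Ax)=[G_x:A_x].
\end{equation}
We say that $\pi:\tGa\to\Ga$ has \emph{type $(G,H)$} if it is isomorphic to $X/H\to X/G$ for some such $X$. We call $\pi$ \emph{Galois} if it has a type with $H=1$, and \emph{solvable} if it has a type with $G$ solvable. For a free cover we may take $G$ to be the monodromy group and $H$ the stabilizer of a sheet.

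Every harmonic morphism of degree $n$ has type $(\fS_n,\fS_{n-1})$. To see this, define its \emph{Galois closure} $X$ to be the graph whose cells over a cell $u$ of $\Ga$ are the tuples
\[
(\tu_1,\ldots,\tu_n)\quad\text{with}\quad \tu_1+\cdots+\tu_n=\pi^*(u),
\]
with $s$ and $t$ applied entrywise. The group $\fS_n$ permutes the entries. The last entry identifies $X/\fS_{n-1}$ with $\tGa$, and the index~\eqref{eq:localdegree} is the number $d(\tu_n)$ of entries equal to $\tu_n$. In particular, all harmonic morphisms of degree at most four are solvable.

We write $U=U(G,H)$ for the \emph{reduced permutation representation}, so that $\CC[G/H]=\CC\oplus U$. A representation is \emph{monomial} if it is a direct sum of lines permuted by $G$. Equivalently, it is a direct sum of representations $\Ind_A^G\chi$ induced from one-dimensional characters $\chi:A\to\CC^*$.

\subsection{Jacobians, Pryms and their volumes}
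An \emph{integral torus} is given by two lattices $\La,\La'$ with a nondegenerate pairing $[\cdot,\cdot]:\La\times\La'\to\RR$. Its underlying torus is $\Sigma=\Hom(\La,\RR)/\La'$. Choosing bases, we set
\[
\Vol^2(\Sigma)=\big|\det[\lambda_i,\lambda'_j]\big|.
\]
If $\xi:\La'\to\La$ is a polarization, then the Gram determinant of $\La'$ for the inner product $[\xi(\cdot),\cdot]$ equals $[\La:\xi(\La')]\Vol^2(\Sigma)$. Thus $\Vol$ is the Riemannian volume for any principal polarization, and it agrees with the normalization in~\cite{LZ} and in Equation~\eqref{eq:GZ}.

From now on, $\La=H_1(\Ga,\ZZ)$ and $\tLa=H_1(\tGa,\ZZ)$. The \emph{Jacobian} of $\Ga$ is given by the pairing $[\gamma,\gamma']=\sum_e\gamma_e\gamma'_e\ell(e)$ on $\La\times\La$. By \cite[Theorem~1.5]{ABKS}, its squared volume is the \emph{Jacobian polynomial}
\[
J(\Ga)=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}\ell(e).
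\]
A harmonic morphism induces maps $\pi_*:\tLa\to\La$ and $\pi^*:\La\to\tLa$. They are adjoint for the pairings and satisfy $\pi_*\pi^*=n$. Let $\La^{\mathrm{sat}}\subset\tLa$ be the saturation of $\pi^*\La$. The \emph{Prym variety} $\Prym(\tGa/\Ga)$ is the integral torus given by the induced pairing between
\[
K=\tLa/\La^{\mathrm{sat}}\qquad\text{and}\qquad K'=\Ker\pi_*.
\]
Both lattices have rank $h=g(\tGa)-g(\Ga)$. We put
\[
c_*=[\La:\pi_*\tLa],\qquad c^*=[\La^{\mathrm{sat}}:\pi^*\La].
\]

\begin{lemma}\label{lem:c}
The number $c_*$ is the degree of the largest connected free abelian cover of $\Ga$ through which $\pi$ factors, and in particular it divides $n$. Furthermore,
\[
c^*=\prod_{p\text{ prime}}\ \prod_{j\geq1}p^{\,b_1(\Ga_{p^j})}.
\]
\end{lemma}

\begin{proof}
The first claim is the lifting criterion for covering spaces; the lift of $\pi$ is harmonic of degree $n/c_*$.

Let $\varepsilon(e)$ be the greatest common divisor of the local degrees over $e$. Then $c^*$ is the index of $\La$ in the group of rational cycles $\gamma$ such that $\varepsilon(e)\gamma_e\in\ZZ$ for all $e$. Fix a prime $p$, and choose a spanning tree $T$ containing a maximal forest of each of the nested subgraphs $\Ga_{p^j}$. The fundamental cycle of an edge $e\notin T$ lies in every $\Ga_{p^j}$ that contains $e$. Hence $\varepsilon(e)\gamma_e$ is $p$-integral for all $e$ as soon as it is so for all $e\notin T$. The $\gamma_e$ with $e\notin T$ are coordinates on $\La$, so $c^*$ and $\prod_{e\notin T}\varepsilon(e)$ have the same $p$-part. Finally, $\Ga_{p^j}$ has exactly $b_1(\Ga_{p^j})$ edges outside $T$.
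\end{proof}

\section{The volume formula}

In this section we construct the resolvents and prove Equation~\eqref{eq:main} and Theorem~\ref{thm:general}. We then specialize to degrees three and four.

\subsection{Ogods for twisted graphs}
The following definition is modeled on the structural description of ogods in~\cite{GZ}. The weights are those of Forman~\cite{For} and Kenyon~\cite{Ken}; compare also~\cite{VZ}.

\begin{definition}\label{def:ogod}
A \emph{twisted graph} is a metric graph $Y$ with a subgraph $Y_{\dil}$, whose cells are called \emph{dilated}, and a complex number $\psi(y)$ of modulus one on each undilated edge $y$. For a cycle $\gamma$ disjoint from $Y_{\dil}$, let $\psi(\gamma)$ be the product of the $\psi(y)^{\pm1}$ along $\gamma$, with signs given by the orientations. A set $F$ of undilated edges is an \emph{ogod} if each component of $Y\setminus F$ is of one of two kinds:
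\begin{enumerate}
\item it contains exactly one component of $Y_{\dil}$, and has the same genus as that component;
\item it is disjoint from $Y_{\dil}$, has genus one, and its cycle $\gamma$ satisfies $\psi(\gamma)\neq1$.
\end{enumerate}
The \emph{rank} $r(F)$ is the number of components of $Y\setminus F$. The \emph{weight} $w(F)$ is the product of $|1-\psi(\gamma)|^2$ over the components of the second kind. The \emph{ogod polynomial} is
\[
\Og(Y)=\sum_{F\text{ ogod}}w(F)\prod_{y\in F}\ell(y).
\]
\end{definition}

The ogod polynomial is multiplicative under disjoint unions. Let $V^\circ$ and $E^\circ$ be the sets of undilated vertices and edges of $Y$, and define
\[
\partial:\CC^{E^\circ}\to\CC^{V^\circ},\qquad \partial(y)=\psi(y)\,t(y)-s(y),
\]
where a dilated vertex is read as zero. The \emph{twisted Laplacian} is $L_Y=\overline{\partial}\,\diag(\ell(y)^{-1})\,\partial^{\,T}$. The next lemma is a form of the Forman--Kenyon theorem.

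\begin{lemma}\label{lem:forman}
A set $F\subset E^\circ$ is an ogod if and only if the columns of $\partial$ outside $F$ form an invertible matrix, and in this case $w(F)$ is the squared modulus of its determinant. Consequently,
\[
\Og(Y)=\det L_Y\prod_{y\in E^\circ}\ell(y).
\]
\end{lemma}

\begin{proof}
Contract each component of $Y_{\dil}$ to a dilated vertex. This changes neither $\partial$ nor the ogods and their weights. The matrix in question has one diagonal block for each component of $Y\setminus F$. For a component of genus $b$ with $a$ dilated vertices, the number of columns of the block minus the number of rows is
\begin{equation}\label{eq:excess}
b+a-1.
\end{equation}
The matrix can be invertible only if all blocks are square, that is, if $(b,a)$ is always $(0,1)$ or $(1,0)$. Removing an undilated leaf together with its edge does not change the modulus of the determinant of a block. Hence this modulus is $1$ in the first case and $|1-\psi(\gamma)|$ in the second. The last claim follows from the Cauchy--Binet formula.
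\end{proof}

Now let $G$ act on $X$ with quotient $\Ga$, and let $\chi:A\to\CC^*$ be a character of a subgroup of $G$. We define a twisted graph $Y(A,\chi)$ with underlying metric graph $X/A$. A cell $Ax$ is dilated if $\chi$ is nontrivial on $A_x$. Choose lifts $x_v$ and $x_y$ to $X$ of all vertices $v$ and edges $y$ of $X/A$, in such a way that $s(x_y)=x_{s(y)}$. Then $t(x_y)=\alpha x_{t(y)}$ for some $\alpha\in A$, and we set $\psi(y)=\chi(\alpha)$. In other words, the dilation subgraph and the holonomy are those of the cyclic cover $X/\Ker\chi\to X/A$. The symbol $d$ continues to denote local degrees over $\Ga$.

\begin{definition}
Let $\pi:X/H\to X/G$ have type $(G,H)$ and degree $n$. Given a decomposition $U^{\oplus k}\cong\bigoplus_i\Ind_{A_i}^G\chi_i$, the twisted graph $Y=\bigsqcup_iY(A_i,\chi_i)$ is called a \emph{resolvent of exponent $k$}. It has degree $k(n-1)$ over $\Ga$. We put
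\[
\mu(\tGa)=\frac{\prod_{\tv\in V(\tGa)}d(\tv)}{\prod_{\te\in E(\tGa)}d(\te)},\qquad
\mu(Y)=\frac{\prod_{v\in V^\circ}d(v)}{\prod_{y\in E^\circ}d(y)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\pi:\tGa\to\Ga$ be a harmonic morphism of degree $n\geq 2$. If $Y$ is a resolvent of exponent $k$, then
\[
\Vol^{2k}(\Prym(\tGa/\Ga))=\left(\frac{c^*\mu(\tGa)}{n\,c_*}\right)^{k}\frac{\Og(Y)}{\mu(Y)}.
\]
A solvable morphism has a resolvent of exponent $1$, and a Galois morphism has a resolvent of exponent $n$.
\end{theorem}

\begin{example}
For a dilated double cover, $U$ is the sign character and $Y=\Ga$, with $Y_{\dil}=\Ga_2$. Write $b_i=b_i(\Ga_2)$. Then
\[
\mu(Y)=c_*=1,\qquad c^*=2^{b_1},\qquad \mu(\tGa)=2^{b_0-b_1},\qquad w(F)=4^{r(F)-b_0},
\]
and we recover Equation~\eqref{eq:GZ}. For an abelian Galois cover, $Y$ is a union of $n-1$ differently twisted copies of $\Ga$, and $\Og(Y)$ is a product over the nontrivial characters, as in~\cite{VZ}.
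\end{example}

\subsection{The volume polynomials}
We first relate the ogod polynomial of a resolvent to the two Jacobian polynomials.

\begin{proposition}\label{prop:polynomials}
If $Y$ is a resolvent of exponent $k$, then
\[
\left(\frac{n\,J(\tGa)}{\mu(\tGa)\,J(\Ga)}\right)^k=\frac{\Og(Y)}{\mu(Y)}.
\]
\end{proposition}

\begin{proof}
Let $\pi$ be the map $X/H\to X/G$. For a half-edge $\eta$ of $X$, let $x_\eta$ be the vertex at the opposite end of its edge, and let $e_\eta$ be the image of this edge in $\Ga$. Define an operator on vector-valued functions on $V(X)$ by
\[
(L\varphi)(x)=\sum_{\eta\text{ rooted at }x}\frac{|G_\eta|}{|G_x|}\cdot\frac{\varphi(x)-\varphi(x_\eta)}{\ell(e_\eta)}.
\]
This is precomposition with a $G$-equivariant endomorphism of $\CC[V(X)]$. For a representation $W$ of $G$, it therefore preserves the space $C(W)=\Hom_G(\CC[V(X)],W)$ of equivariant functions. Set
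\[
P(W,z)=\det\big(z+L|_{C(W)}\big)\prod_{e\in E(\Ga)}\ell(e)^{\dim W^{G_e}},
\]
where $G_e$ is the stabilizer of any edge of $X$ over $e$. Clearly $P(W\oplus W',z)=P(W,z)P(W',z)$.

Let $W=\Ind_A^G\chi$ and $Y'=Y(A,\chi)$. By Frobenius reciprocity, $C(W)$ is identified, compatibly with $L$, with the space of functions $\varphi:V(X)\to\CC$ such that $\varphi(\alpha x)=\chi(\alpha)\varphi(x)$ for $\alpha\in A$. Such a function vanishes over the dilated vertices of $Y'$, and its values $\varphi(x_v)$ at the undilated ones are arbitrary. The same argument for edges shows that $\dim W^{G_e}$ is the number of undilated edges of $Y'$ over $e$.

Let $x=x_v$ with $v$ undilated. The half-edges of $Y'$ at $v$ are the $A_x$-orbits of half-edges $\eta$ at $x$, and $\varphi(x_\eta)$ is constant on each orbit because $\chi$ is trivial on $A_x$. By Equation~\eqref{eq:localdegree}, an orbit that belongs to the edge $y$ of $Y'$ enters $(L\varphi)(x)$ with the coefficient
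\[
\frac{|A_x|}{|A_\eta|}\cdot\frac{|G_\eta|}{|G_x|}\cdot\frac1{\ell(e_\eta)}=\frac{d(y)}{d(v)\,\ell(e_\eta)}=\frac{1}{d(v)\,\ell(y)}.
\]
Hence $L$ acts as $D^{-1}L_{Y'}$, where $D=\diag(d(v))$. Since $\ell(e)=d(y)\ell(y)$ for $y$ over $e$, we get
\begin{equation}\label{eq:induced}
P(\Ind_A^G\chi,z)=\frac{\det(zD+L_{Y'})}{\mu(Y')}\prod_{y\in E^\circ(Y')}\ell(y).
\end{equation}
Setting $z=0$ and using Lemma~\ref{lem:forman} and multiplicativity, we find $P(U,0)^k=\Og(Y)/\mu(Y)$.

Now apply Equation~\eqref{eq:induced} to the trivial characters of $H$ and $G$. In these cases no cell is dilated, and $L_{Y'}$ is the ordinary Laplacian of $\tGa$ or $\Ga$. The local degrees of the vertices of $\tGa$ add up to $n|V(\Ga)|$, so the matrix tree theorem gives
\[
P(\CC\oplus U,z)=\frac{n|V(\Ga)|\,J(\tGa)}{\mu(\tGa)}\,z+O(z^2),\qquad P(\CC,z)=|V(\Ga)|\,J(\Ga)\,z+O(z^2).
\]
Dividing, we obtain $P(U,0)=nJ(\tGa)/(\mu(\tGa)J(\Ga))$.
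\end{proof}

\subsection{The volumes of the tori}
For double covers, the three volumes are compared in \cite{LZ,GZ} by means of adapted homology bases. The following argument needs no such bases and works in any degree.

\begin{proposition}\label{prop:volumes}
For any harmonic morphism $\pi:\tGa\to\Ga$,
\[
\Vol^2(\Prym(\tGa/\Ga))=\frac{c^*}{c_*}\cdot\frac{J(\tGa)}{J(\Ga)}.
\]
The induced polarization $\xi:K'\to K$ satisfies $[K:\xi(K')]=n^g/(c_*c^*)$, where $g=g(\Ga)$.
\end{proposition}

\begin{proof}
By adjointness, $[\La^{\mathrm{sat}},K']=0$. Both sublattices are saturated, so the pairing on $\tLa\times\tLa$ has a block triangular matrix in suitable bases of the two factors. Its diagonal blocks are the pairings on $K\times K'$ and on $\La^{\mathrm{sat}}\times\tLa/K'$. Restricting the latter to $\pi^*\La\times\tLa/K'$ multiplies the modulus of its determinant by $c^*$. By adjointness, the restriction is the pairing of $\Ga$ on $\La\times\pi_*\tLa$, whose determinant is $\pm c_*J(\Ga)$. This proves the first claim.

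The map $\xi$ is the composition $K'\subset\tLa\to K$, so its cokernel is $\tLa/(\La^{\mathrm{sat}}+K')\cong\pi_*\tLa/\pi_*\La^{\mathrm{sat}}$. As $\pi_*$ is injective on $\La^{\mathrm{sat}}$, the successive indices in the chain
\[
n\La\subset\pi_*\La^{\mathrm{sat}}\subset\pi_*\tLa\subset\La
\]
are $c^*$, $[K:\xi(K')]$ and $c_*$. Their product is $n^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By the Cauchy--Binet formula, the Gram determinant of $K'$ is
\[
\sum_{F\subset E(\tGa),\ |F|=h}\det(K'\to\ZZ^F)^2\prod_{\te\in F}\ell(\te),
\]
where $K'\to\ZZ^F$ is the coordinate projection. Put $\Delta=\tGa\setminus F$, so that $b_1(\Delta)=g-1+b_0(\Delta)$. The kernel of the projection is the kernel of $\pi_*$ on $H_1(\Delta,\ZZ)$. Hence $F$ contributes if and only if $\Delta$ is connected of genus $g$ and $\pi_*$ is injective on $H_1(\Delta,\ZZ)$. In this case $\tLa\to\ZZ^F$ is surjective with kernel $H_1(\Delta,\ZZ)$, and so
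\[
\Coker(K'\to\ZZ^F)\cong\tLa/(K'+H_1(\Delta,\ZZ))\cong\pi_*\tLa/\pi_*H_1(\Delta,\ZZ).
\]
This group has order $[\La:\pi_*H_1(\Delta,\ZZ)]/c_*$. Dividing the Gram determinant by $n^g/(c_*c^*)$ gives the result.
\end{proof}

\subsection{Proof of the main theorem}
It remains to construct the resolvents. The two decompositions below are classical (see \cite{Uch,vdW} and \cite{Ara,Bra}). We include the proofs because they make the resolvents explicit.

\begin{lemma}\label{lem:characters}
Let $H$ be a proper subgroup of a finite group $G$.
\begin{enumerate}
\item If $G$ is solvable, then $U(G,H)$ is monomial.
\item For a cyclic subgroup $C\leq G$ and a character $\chi:C\to\CC^*$, let $a(C,\chi)=\sum_\sigma(1-\chi(\sigma))$, where $\sigma$ runs over the generators of $C$. These numbers are nonnegative integers, and
\[
U(G,1)^{\oplus|G|}\cong\bigoplus_{C,\chi}(\Ind_C^G\chi)^{\oplus a(C,\chi)}.
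\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H<H'<G$, then $U(G,H)=U(G,H')\oplus\Ind_{H'}^GU(H',H)$. By induction on the index, we may assume that $H$ is maximal. Passing to a quotient of $G$, we may also assume that $G$ acts faithfully on $G/H$. A minimal normal subgroup $Q$ of $G$ is abelian, and $G=QH$ by maximality. The subgroup $Q\cap H$ is normalized by $Q$ and by $H$, so it is trivial. Thus $Q$ acts simply transitively on $G/H$, and each character of $Q$ occurs exactly once in $\CC[G/H]$. The eigenlines of the nontrivial characters are permuted by $G$, and their direct sum is $U$.

(2) The number $a(C,\chi)$ is a Galois-invariant algebraic integer with nonnegative real part, hence a nonnegative integer. At an element $\tau\neq1$ of $C$, the function $\sum_\chi a(C,\chi)\chi$ equals $-|C|$ if $\tau$ generates $C$, and vanishes otherwise. Each element of $G$ generates exactly one cyclic subgroup. Therefore the character of the right hand side equals $-|G|$ away from the identity, as does that of the left hand side. Since $a(C,1)=0$, both are orthogonal to the trivial character, so they also agree at the identity.
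\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula follows from Propositions~\ref{prop:polynomials} and~\ref{prop:volumes}, and the resolvents are provided by Lemma~\ref{lem:characters}.
\end{proof}

\subsection{Covers of degree three and four}
Let $\pi$ have degree $n\in\{3,4\}$ and let $X$ be its Galois closure. We define a tower $\tY\to Y\to\Ga$, and give $Y$ the dilation subgraph of $\tY\to Y$.
\begin{itemize}
\item If $n=3$, then $Y=X/\fA_3$ is the \emph{discriminant double cover} of $\Ga$, and $\tY=X$ is a cyclic triple cover of $Y$. A cell of $Y$ is dilated if it lies over $\Ga_3$.
\item If $n=4$, then the cells of $\tY$ over $u$ are the ordered pairs $(D,D')$ of effective formal sums of degree two with $D+D'=\pi^*(u)$. The cells of the \emph{cubic resolvent} $Y$ are the unordered pairs, and such a cell is dilated if $D=D'$. Its local degree over $\Ga$ is the number of pairings of the four summands of $\pi^*(u)$ that produce it.
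\end{itemize}
When $\Ga$ is a tree, the second tower is the tropical Recillas construction of R\"ohrle and Zakharov~\cite{RZ}.

\begin{theorem}\label{thm:34}
For every harmonic morphism of degree $n\in\{3,4\}$,
\[
\Vol^2(\Prym(\tGa/\Ga))=\frac{\kappa}{c_*}\sum_Fn^{r(F)-1}\prod_{y\in F}\ell(y),\qquad
\kappa=\begin{cases}1,&n=3,\\ 2^{\,b_1(\Ga_4)-b_1(\Ga_2)},&n=4.\end{cases}
\]
Here $F$ runs over the sets of $h$ undilated edges of $Y$ such that all $r(F)$ components of $Y\setminus F$ have connected preimage in $\tY$. For $n=3$, we have $c_*=3$ if $\pi$ is a free cyclic cover and $c_*=1$ otherwise.
\end{theorem}

\begin{proof}
For $n=3$, the representation $U$ is the direct sum of the lines spanned by $(1,\zeta,\zeta^2)$ and $(1,\zeta^2,\zeta)$, where $\zeta=e^{2\pi i/3}$. For $n=4$, it is the direct sum of the three lines spanned by the permutations of $(1,1,-1,-1)$. In both cases $\fS_n$ permutes the lines transitively. Hence $U=\Ind_A^{\fS_n}\chi$, where $A$ is the stabilizer of the first line and $\chi$ is its character on that line. We have $Y=Y(A,\chi)$ and $\tY=X/\Ker\chi$. The local degrees over a cell of $\Ga$ are as follows.
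\[
\begin{array}{l|ccc|ccccc}
\text{cells of }\tGa&1,1,1&2,1&3&1,1,1,1&2,1,1&3,1&2,2&4\\ \hline
\text{undilated cells of }Y&1,1&2&-&1,1,1&2,1&3&1&-\\
\text{dilated cells of }Y&-&-&2&-&-&-&2&3
\end{array}
\]
Thus $Y_{\dil}$ maps bijectively onto $\Ga_3$ if $n=3$, and onto $\Ga_2$ if $n=4$. Write $b_i=b_i(Y_{\dil})$. The table gives $\mu(\tGa)/\mu(Y)=n^{b_0-b_1}$, and Lemma~\ref{lem:c} gives $c^*=\kappa n^{b_1}$. Since $|1-\zeta|^2=3$ and $|1-(-1)|^2=4$, we have $w(F)=n^{r(F)-b_0}$. Theorem~\ref{thm:main} now gives the stated formula as a sum over the ogods of $Y$.

We check that the ogods are the sets described in the statement. Over each cell of $\Ga$, the graph $\tGa$ has one more cell than $Y$ has undilated cells. Hence $|E^\circ|-|V^\circ|=h$, and ogods have $h$ elements by Lemma~\ref{lem:forman}. The group $\chi(A)$ has prime order, so a component of $Y\setminus F$ has connected preimage if and only if it contains a dilated vertex or a cycle with $\psi(\gamma)\neq1$. This holds for all components if $F$ is an ogod. Conversely, suppose that it holds for all components and that $|F|=h$. Then the numbers~\eqref{eq:excess} are nonnegative and add up to $|E^\circ|-|F|-|V^\circ|=0$. They all vanish, so $F$ is an ogod.

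The value of $c_*$ for $n=3$ follows from Lemma~\ref{lem:c}.
\end{proof}

\begin{example}
Let $\Ga$ consist of a loop $f$ at $v_1$ and an edge $e$ from $v_1$ to $v_2$. Let $\tGa$ consist of a triangle over $f$ and three edges over $e$, exactly two of which meet over $v_2$. This triple cover is not Galois. Its discriminant $Y$ consists of two loops over $f$, each with nontrivial holonomy, joined by a path of two edges over $e$. Each loop is an ogod of rank one, and each of the other two edges is an ogod of rank two. Therefore
\[
\Vol^2(\Prym(\tGa/\Ga))=2\ell(f)+6\ell(e).
\]
Theorem~\ref{thm:general} gives the same answer in the form $\frac13\big[(2^2+1+1)\ell(f)+(3^2+3^2)\ell(e)\big]$.
\end{example}

\section{The obstruction}

In this section we prove that the hypothesis of Theorem~\ref{thm:main} cannot be removed, even if we ask for a much weaker kind of formula.

\subsection{Ogod expansions}

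\begin{definition}
A harmonic morphism $\pi:\tGa\to\Ga$ has an \emph{ogod expansion} if there is an identity of polynomials in the edge lengths of $\Ga$ of the form
\begin{equation}\label{eq:expansion}
\Vol^{2k}(\Prym(\tGa/\Ga))=\sum_{F}a(F)\prod_{y\in F}\lambda_y.
\end{equation}
Here $k\geq1$, the sum is over the ogods of a twisted graph $Y$, the $a(F)$ are positive real numbers, and the $\lambda_y$ are nonzero linear forms with nonnegative coefficients. We do not require a map from $Y$ to $\Ga$.
\end{definition}

Since $Y$ may be disconnected, this includes products of sums over ogods.

For a proper subgroup $H$ of a finite group $G$, we define a test cover. Let $\Ga_G$ be the graph with vertices $1,\ldots,5$ and an edge $(i,j,\sigma)$ from $i$ to $j$ for all $i<j$ and $\sigma\in G$. Let $X$ have vertices $(i,\tau)$ for $\tau\in G$, and over $(i,j,\sigma)$ an edge from $(i,\tau)$ to $(j,\tau\sigma)$ for every $\tau$. The graph $X$ is connected and $G$ acts on it freely from the left. We obtain a free cover $\pi_{G,H}:X/H\to\Ga_G$ of degree $n=[G:H]$.

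\begin{theorem}\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item Every harmonic morphism of type $(G,H)$ has an ogod expansion.
\item The cover $\pi_{G,H}$ has an ogod expansion.
\item The representation $U(G,H)^{\oplus k}$ is monomial for some $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:five}
Let $n\geq5$, let $G$ be $\fS_n$ or $\fA_n$, and let $H$ be the stabilizer of a point. Then $\pi_{G,H}$ has no ogod expansion.
\end{theorem}

\subsection{Proof of the criterion}
Theorem~\ref{thm:main} shows that (3) implies (1), and (1) trivially implies (2). Assume that $\pi=\pi_{G,H}$ has an expansion~\eqref{eq:expansion}. We prove (3) in four steps. The second adapts the standard coordinatization of Dowling geometries~\cite{Dow,KY}, and the third is a count of the kind used with Mac Lane's planarity criterion.

Write $E=E(\Ga_G)$, so that $|E|=10|G|$. For a representation $W$ of $G$ and a set $S\subset E$, let $\rho_W(S)$ be the rank of
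\[
\delta_S^W:W^5\to W^S,\qquad (\varphi_1,\ldots,\varphi_5)\mapsto(\varphi_i-\sigma\varphi_j)_{(i,j,\sigma)\in S}.
\]
Put $N=k(n-1)$ and $\rho=k\rho_U$. We call the set $E_{ij}=E_{ji}$ of all edges between $i$ and $j$ a \emph{bundle}. Since $U^G=0$, the equations $\varphi_i=\sigma\varphi_j$ for all $\sigma$ force $\varphi_i=\varphi_j=0$ in $U$. Hence, if every edge of $S$ is connected within $S$ to a bundle contained in $S$, then
\begin{equation}\label{eq:rho}
\rho(S)=N\cdot\#\{\text{vertices incident to }S\}.
\end{equation}
In particular $\rho(E)=\rho(E\setminus\{e\})=5N$. For a single edge we have $\rho(\{e\})=N$.

\medskip\noindent\textbf{Step 1: orders of vanishing.}
For a nonzero polynomial in the $\ell(e)$, let $\ord_S$ be the least total degree of one of its monomials in the variables indexed by $S$. This is additive under products. Viewing $S$ as a spanning subgraph, we have $\ord_SJ(\Ga_G)=b_1(S)$ and $\ord_SJ(X/H)=b_1(\pi^{-1}(S))$. Up to sign, the coboundary maps of $S$ and $\pi^{-1}(S)$ are $\delta_S^{\CC}$ and $\delta_S^{\CC\oplus U}$. By Proposition~\ref{prop:volumes}, the left hand side of Equation~\eqref{eq:expansion} therefore has $\ord_S$ equal to $N|S|-\rho(S)$.

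On the right hand side there is no cancellation. Subdivide each undilated edge $y$ by undilated vertices into one piece for each term of $\lambda_y$, keeping the total holonomy. The new ogods arise from the old ones by replacing each edge by one of its pieces, so the set of monomials does not change. We may thus assume that each $\lambda_y$ is a multiple of a single $\ell(e)$, in which case we say that $y$ \emph{belongs to} $e$.

Let $Z=\Ker\partial$, and let $Z(S)\subset Z$ consist of the vectors supported on the edges that belong to $S$. Ogods exist because the volume is nonzero. By Lemma~\ref{lem:forman}, they are the complements of the bases of the set of columns of $\partial$. The least number of edges belonging to $S$ in an ogod is therefore the nullity of the corresponding set of columns. Hence
\begin{equation}\label{eq:Z}
\dim Z(S)=N|S|-\rho(S)\qquad\text{for all }S\subset E.
\end{equation}
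Discard the coordinates that vanish identically on $Z$. Let $I$ be the set of the remaining ones, and $I_e$ the subset of those that belong to $e$. Then $Z\subset\CC^I$ is the kernel of a matrix with at most two nonzero entries in each column.

\medskip\noindent\textbf{Step 2: recovering a representation.}
Let $Z_e$ be the projection of $Z$ to $\CC^{I_e}$. The kernel of this projection is $Z(E\setminus\{e\})$, so $\dim Z_e=N$ by Equation~\eqref{eq:Z}. Put $B=(\bigoplus_eZ_e)/Z$, and let $B_S$ be the image of $\bigoplus_{e\in S}Z_e$ in $B$. Equation~\eqref{eq:Z} says that $\dim B_S=\rho(S)$. Write $B_{ij}=B_{E_{ij}}$ and $B_e=B_{\{e\}}$.

Let $i,j,j',j''$ be distinct vertices. By Equation~\eqref{eq:rho}, both $B_{ij}\cap B_{ij'}$ and $B_{ij}\cap(B_{ij'}+B_{ij''})$ have dimension $N$, so they are equal. By symmetry they are also equal to $B_{ij}\cap B_{ij''}$. Hence $M_i=B_{ij}\cap B_{ij'}$ depends only on $i$. We have $M_i\cap M_j\subset B_{ij'}\cap B_{jj''}=0$, and counting dimensions gives
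\[
B_{ij}=M_i\oplus M_j,\qquad B=M_1\oplus\cdots\oplus M_5.
\]
Let $e=(i,j,\sigma)$. Since $\rho(E_{ij'}\cup\{e\})=3N$, the $N$-dimensional subspace $B_e\subset M_i\oplus M_j$ meets $M_i\subset B_{ij'}$ trivially. Likewise it meets $M_j$ trivially. Thus
\[
Z_e\cong B_e=\{x-T_ex:x\in M_i\}
\]
for an isomorphism $T_e:M_i\to M_j$.

For $i<j<j'$, the triangle formed by $e=(i,j,\sigma)$, $e'=(j,j',\tau)$ and $e''=(i,j',\sigma\tau)$ has $\rho=2N$. Hence $B_{e''}\subset B_e\oplus B_{e'}$, and comparing components gives
\begin{equation}\label{eq:T}
T_{(i,j',\sigma\tau)}=T_{(j,j',\tau)}\,T_{(i,j,\sigma)}.
\end{equation}
Identify each $M_i$ with $M=M_1$ by means of $T_{(1,i,1)}$. By Equation~\eqref{eq:T}, every $T_{(i,j,1)}$ becomes the identity. Taking $\tau=1$ and then $\sigma=1$ shows that $T_{(i,j,\sigma)}=T_\sigma$ does not depend on $i$ and $j$, and finally $T_{\sigma\tau}=T_\tau T_\sigma$. Thus $W=M^*$ is a representation of $G$, with $\sigma\varphi=\varphi\circ T_\sigma$.

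We identify $Z_e$ with $M$ through the parameter $x$ above. The dual of the map $\bigoplus_{e\in S}Z_e\to B$ is then $\delta_S^W$, so $\rho_W=\rho$. Applying this to $S=\{(1,2,\sigma):\sigma\in G'\}$, we find
\begin{equation}\label{eq:invariants}
\dim W^{G'}=k\dim U^{G'}\qquad\text{for every subgroup }G'\leq G.
\end{equation}
In particular $W^G=0$.

\medskip\noindent\textbf{Step 3: the representation is monomial.}
Each coordinate $y\in I_e$ defines a nonzero vector $\omega_y\in Z_e^*=W$, and for fixed $e$ these vectors span $W$. Let $R\subset\CC^I$ be the annihilator of $Z$. A vector $\nu\in\CC^I$ lies in $R$ if and only if
\[
\Big(\sum_{y\in I_e}\nu_y\omega_y\Big)_{e\in E}=\delta_E^W(\varphi)
\]
for some $\varphi\in W^5$, which is then unique. The map $\nu\mapsto\varphi$ is a surjection $R\to W^5$. Its kernel $R_0$ is the direct sum, over $e\in E$, of the spaces of linear relations among the $\omega_y$ with $y\in I_e$. It has dimension $m=|I|-10N|G|$.

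We bound the size of the support of a nonzero $\nu\in R$. It is always at least $2$, because no coordinate vanishes on $Z$. Suppose that $\nu$ maps to a vector $\varphi$ with $b\geq1$ nonzero components. If exactly one of $\varphi_i,\varphi_j$ is nonzero, then $\delta^W_E(\varphi)$ is nonzero on all of $E_{ij}$. If both are nonzero, then the solutions $\sigma$ of $\varphi_i=\sigma\varphi_j$ form at most one coset of the stabilizer of $\varphi_j$. This stabilizer is a proper subgroup, so $\delta^W_E(\varphi)$ is nonzero on at least half of $E_{ij}$. The support of $\nu$ therefore has at least
\[
\Big(b(5-b)+\frac{b(b-1)}4\Big)|G|
\]
elements. For $b=1,\ldots,5$ the factor in parentheses is $4,\frac{13}2,\frac{15}2,7,5$. So the support has at least $4|G|$ elements, and equality forces $b=1$.

By Step 1, $R$ is the row space of a matrix with at most two nonzero entries per column. It thus has a basis whose supports have total size at most $2|I|$. Select $5N$ vectors of this basis that map to a basis of $W^5$. The selected vectors and the $m$ remaining ones have supports of total size at least
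\[
5N\cdot4|G|+2m=2|I|.
\]
Hence each selected vector has support of size exactly $4|G|$, and each remaining vector has support of size exactly $2$.

Since $2<4|G|$, the remaining vectors lie in $R_0$, and they form a basis of it. So for each $e$, all relations among the $\omega_y$ with $y\in I_e$ are generated by proportionalities. The distinct lines $\CC\omega_y$ with $y\in I_e$ therefore form a set $\calL_e$ of $N$ independent lines.

Each selected vector maps to an element of $W^5$ with a single nonzero component. These components give a basis of $W$ at each vertex $i$, and we let $\calL_i$ be the corresponding set of $N$ lines. A selected vector at $i$ has exactly one nonzero coordinate in $I_e$ for each of the $4|G|$ edges $e$ incident to $i$. For $e=(1,2,\sigma)$ this gives $\calL_1\subset\calL_e$ and $\sigma\calL_2\subset\calL_e$. All three sets have $N$ elements, so $\sigma\calL_2=\calL_1$ for every $\sigma\in G$. Hence $G$ permutes $\calL_2$, and $W$ is monomial.

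\medskip\noindent\textbf{Step 4: comparison with $U$.}
Write $W=\bigoplus_i\Ind_{A_i}^G\chi_i$, and let $W'$ be the direct sum of its Galois conjugates $\bigoplus_i\Ind_{A_i}^G\chi_i^a$ over all $a\in(\ZZ/|G|\ZZ)^*$. Then $W'$ is monomial and has a rational-valued character. Conjugation preserves dimensions of invariants. By Equation~\eqref{eq:invariants}, $W'$ and $U^{\oplus k'}$ have the same dimension of invariants for every subgroup, where $k'=k\,|(\ZZ/|G|\ZZ)^*|$. A rational-valued character is constant on the generators of each cyclic subgroup. By induction on the order of an element, it is determined by its averages over the cyclic subgroups. Hence $U^{\oplus k'}\cong W'$ is monomial, which proves Theorem~\ref{thm:criterion}.\qed

\subsection{Symmetric and alternating groups}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Here $U\subset\CC^n$ is the space of vectors with coordinate sum zero. By Theorem~\ref{thm:criterion}, we must show that no positive multiple of $U$ is monomial. A monomial representation stays monomial on a subgroup, so we may take $G=\fA_n$.

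Suppose that some multiple is monomial. Since $U$ is irreducible, there are $A\leq\fA_n$ and $\chi:A\to\CC^*$ such that $\Ind_A^{\fA_n}\chi\cong U^{\oplus m}$ with $m\geq1$. By Frobenius reciprocity, $\chi\neq1$ and $m$ is the dimension of the $\chi$-eigenspace of $A$ in $U$.

If $n=5$, then $A$ has index $4m\leq16$. As $\fA_5$ has no subgroup of order $15$, this forces $|A|=5$ and $m=3$. But a $5$-cycle has distinct eigenvalues on $U$, a contradiction.

Let $n\geq6$. We have $\Ind_A^{\fS_n}\chi\cong(U\oplus(U\otimes\sgn))^{\oplus m}$. Each standard basis vector of $(\CC^n)^{\otimes3}$ and of $\bigwedge^2\CC^n$ is fixed by a conjugate of $\fS_3$, while $U\otimes\sgn$ has no nonzero $\fS_3$-invariants. So these two representations do not contain $U\otimes\sgn$. By Frobenius reciprocity, any $\chi$-eigenvector of $A$ in either of them lies in the $U$-isotypic component. For distinct $a,b,c,d$, the element
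\[
\theta_{ab,cd}=(1-(a\,b))(1-(c\,d))\in\CC[\fS_n]
\]
annihilates $\CC^n$, and hence annihilates every such eigenvector.

Let $f\in U$ be a nonzero $\chi$-eigenvector. Then $f\otimes f\otimes\overline f$ is also a $\chi$-eigenvector. The $(a,c,j)$-coordinate of $\theta_{ab,cd}(f\otimes f\otimes\overline f)=0$ gives
\[
(f_a-f_b)(f_c-f_d)\overline{f_j}=0\qquad\text{for all distinct }a,b,c,d,j.
\]
If $f_j\neq0$, then the other coordinates of $f$ do not contain two disjoint pairs of unequal values, so they are all equal with at most one exception. Thus some value $\beta$ occurs at least $n-2$ times among the coordinates of $f$. It does not occur $n$ times, since $0\neq f\in U$. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\CC^n$.

If $\beta$ occurs $n-1$ times, then $f$ is a multiple of $n\epsilon_a-\sum_i\epsilon_i$ for some $a$. Then $A$ fixes $a$ and $\chi=1$, a contradiction.

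If $\beta$ occurs exactly $n-2$ times, then $\beta=0$. Indeed, otherwise we could choose $j$ with $f_j=\beta$ and pair each of the two exceptional coordinates with a different further coordinate equal to $\beta$. So $f$ is a multiple of $\epsilon_a-\epsilon_b$. Then $A$ preserves $\{a,b\}$ and $\chi$ is the sign of its action on this set, so $\epsilon_a\wedge\epsilon_b$ is a $\chi$-eigenvector. However,
\[
\theta_{ac,bd}(\epsilon_a\wedge\epsilon_b)=(\epsilon_a-\epsilon_c)\wedge(\epsilon_b-\epsilon_d)\neq0,
\]
which is again a contradiction.
\end{proof}

\end{document}
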